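\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathbf f}
\newcommand{\U}{\mathbf U}
\newcommand{\hU}{\widehat{\mathbf U}}
\newcommand{\cU}{\check{\mathbf U}}
\newcommand{\cUi}{\check{\mathbf U}^\imath}
\newcommand{\sU}{\mathsf U}
\newcommand{\sB}{\mathsf B}
\newcommand{\BB}{\mathbf B}
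\newcommand{\Bpr}{\mathbf B^{\mathrm{pr}}}
\newcommand{\tB}{\widetilde{\mathbf B}}
\newcommand{\bb}{\mathbf b}
\newcommand{\cz}{\mathcal Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\cl}{\mathcal L}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ch}{\mathcal H}
\newcommand{\tp}{\mathsf t}
\newcommand{\ir}{{}_ir}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Positivity and factorization of double canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Pan identified the double canonical basis of a quantum group of type ADE with Qin's dual canonical basis, so that its structure constants are positive. We prove that these structure constants are positive only in simply-laced type, and we disprove the positivity conjecture of Berenstein and Greenstein. We then show that, in every finite type, each basis element is uniquely the product of a central basis element and a primitive one, and that central basis elements act on the whole basis by the Littlewood--Richardson rule. In type ADE this refines the theorem of Lu and Pan: the structure constants over the center are characters. The factorization also holds for all quasi-split $\imath$quantum groups of finite type.
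\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The canonical basis of one half of a quantum group is due to Lusztig \cite{Lus90} and Kashiwara \cite{Ka91}. Its dual has been extended to the whole Drinfeld double in two ways. Berenstein and Greenstein \cite{BG17} glued the dual canonical bases $\tB^\pm$ of the two halves by Lusztig's lemma, and obtained the \emph{double canonical basis} for every semisimple Lie algebra $\fg$. In type ADE, Qin \cite{Qin} obtained a \emph{dual canonical basis} from perverse sheaves on cyclic quiver varieties.

Lu and Pan \cite[Theorem A]{LP} proved that the two bases agree in type ADE. The double canonical basis is therefore braid group invariant in these types, and its structure constants lie in $\N[v^{\pm1/2}]$. Chen, Lu, Pan, Ruan and Wang \cite{CLPRW1,CLPRW2} then constructed dual canonical bases algebraically for all quasi-split $\imath$quantum groups of finite type, and extended the comparison and the braid invariance to every $\fg$. Their method does not address positivity. Berenstein and Greenstein had conjectured that the products $b_-b_+$, with $b_\pm\in\tB^\pm$, expand positively in the double canonical basis, and they expected this also for non-symmetric Cartan matrices \cite[Conjecture 1.21, Remark 1.22]{BG17}.

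In this paper we find the exact range of the positivity in \cite[Theorem A]{LP}, and we strengthen the theorem within that range.

\begin{mainthm}[Theorems \ref{thm:rank2} and \ref{thm:BG}]\label{thm:A}
The structure constants of the double canonical basis lie in $\N[v^{\pm1/2}]$ if and only if $\fg$ is simply-laced. Moreover, \cite[Conjecture 1.21]{BG17} is false in types $C_n$ $(n\ge3)$ and $F_4$.
\end{mainthm}

The ``if'' part is the theorem of Qin and Lu--Pan. For the converse we exhibit a product of two basis elements with a coefficient $-1$ in type $B_2$, and $-v-v^{-1}$ in type $G_2$. For the second assertion we show that the conjecture forces the Chevalley generators to act positively on Lusztig's canonical basis. That this can fail is known from computations of S.~Yamane and S.~Tsuchioka; we give a proof by hand in type $C_3$.

One family of structure constants is nevertheless positive in all types, and can be determined completely. Let $\U$ be the simply connected quantum group of $\fg$, and $\BB$ its double canonical basis. Let $R(\fg)$ be the character ring of $\fg$, with irreducible characters $\chi_\lambda$, $\lambda\in P^+$. In \S\ref{sec:factor} we define a set $\Bpr\subset\BB$ of \emph{primitive} elements by an explicit condition on Lusztig data.

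\begin{mainthm}[Theorem \ref{thm:factor} and \S\ref{subsec:QG}]\label{thm:B}
Let $\fg$ be semisimple. There are central elements $Z_\lambda\in\BB$, $\lambda\in P^+$, with the following properties.
\begin{enumerate}
\item The map $(\lambda,b)\mapsto Z_\lambda b$ is a bijection $P^+\times\Bpr\to\BB$.
\item The map $\chi_\lambda\mapsto Z_\lambda$ is an algebra isomorphism from $\mathbb Q(v^{1/2})\otimes R(\fg)$ onto the center of $\U$.
\end{enumerate}
The dual canonical basis of every quasi-split $\imath$quantum group of finite type has a factorization as in \textup{(1)}.
\end{mainthm}

Thus the product of $Z_\lambda$ with any element of $\BB$ is given by Littlewood--Richardson coefficients. Together with \cite{LP,CLPRW2}, this yields a version of \cite[Theorem A]{LP} over the center.

\begin{mainthm}[\S\ref{subsec:QG}]\label{thm:C}
The set $\Bpr$ is a basis of $\U$ over its center, and the braid group permutes it. Its structure constants lie in $\bigoplus_\lambda\N[v^{\pm1/2}]\chi_\lambda$ if and only if $\fg$ is simply-laced. Every central reduction of $\U$ inherits a braid group invariant basis, whose structure constants are the values of these elements at the central character.
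\end{mainthm}

Freeness over the center goes back to Kostant \cite{Kos} and Joseph--Letzter \cite{JL}; see \cite{Bau} for a proof using canonical bases. The content of Theorem \ref{thm:B} is that $Z_\lambda b$ is exactly a basis element, with no lower terms. For $\mathfrak{sl}_2$ this is visible in \cite[(1.1)]{BG17} and \cite[\S5]{LP}. It resembles Xi's factorization in the lowest two-sided cell of an affine Hecke algebra \cite{Xi}.

To prove Theorem \ref{thm:B}, we realize multiplication by a central element as the trace of a product of rank one operators, one for each letter of a reduced word, and compute this trace at $v=\infty$. These operators are those of Soibelman's representation of the quantized function algebra. Its relation to PBW bases is due to Kuniba--Okado--Yamada \cite{KOY} (see also \cite{Oya}), and its crystal limit was studied in \cite{GP,MY}.

Two questions are not settled here. We do not treat \cite[Conjecture 1.21]{BG17} in types $B_n$ and $G_2$. We also neither use nor prove the identification of $Z_\lambda$ with a quantum trace predicted in \cite[Conjecture 1.26]{BG17}.

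Section \ref{sec:prelim} fixes conventions and recalls the bases. Theorem \ref{thm:A} is proved in Section \ref{sec:pos}. Section \ref{sec:transfer} constructs the trace operators, and Section \ref{sec:factor} deduces Theorems \ref{thm:B} and \ref{thm:C}.

\section{Quantum groups and their bases}\label{sec:prelim}

Put $\F=\mathbb Q(v^{1/2})$ and $\cz=\Z[v^{\pm1/2}]$. Let $\ca\subset\F$ be the local ring at $v=\infty$, with maximal ideal $\fm$.

\subsection{The canonical basis and its dual}

Fix a Cartan datum of finite type with index set $\I$, simple roots $\alpha_i$, coroots $h_i$, weight lattice $P$ and longest element $w_0$. Write $(\alpha_i,\alpha_i)=2d_i$, where $d_i=1$ for the short roots of each simple factor. Set $v_i=v^{d_i}$ and $c_i=v_i-v_i^{-1}$.

Let $\sU$ be the quantum group of \cite{Lus93} over $\F$, with generators $e_i,f_i,k_\mu$. Here $k_\mu$ acts on vectors of weight $\lambda$ by $v^{(\mu,\lambda)}$, $k_i=k_{\alpha_i}$, and
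\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i .
\]
Let $\ff$ be the subalgebra generated by the $e_i$, and let $|u|$ denote the weight of $u$. The skew derivations $\ir,r_i$ of $\ff$ send $e_j$ to $\delta_{ij}$ and satisfy
\begin{gather}
\ir(uu')=\ir(u)u'+v^{(\alpha_i,|u|)}u\,\ir(u'),\qquad r_i(uu')=v^{(\alpha_i,|u'|)}r_i(u)u'+u\,r_i(u'),\notag\\
c_i(uf_i-f_iu)=r_i(u)k_i-k_i^{-1}\ir(u).\label{eq:comm}
\end{gather}
Let $\sB$ be the canonical basis of $\ff$ and $(\cdot,\cdot)$ Lusztig's form. We use the following facts from \cite[Chapter 14]{Lus93}.
\begin{itemize}
\item[(B1)] A bar-invariant element $u$ of the integral form of $\ff$ with $(u,u)\in1+v^{-1}\Z[[v^{-1}]]$ lies in $\pm\sB$.
\item[(B2)] Each $\ff e_i^{(n)}$ is spanned by a subset of $\sB$. For $b\in\sB$, the class of $be_i^{(n)}$ modulo $\ff e_i^{(n+1)}$ is zero or the class of an element of $\sB$. Some element of $\sB$ occurs in $be_i^{(n)}$ with a Gaussian binomial as coefficient.
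\end{itemize}

Let $A$ be a second copy of $\ff$, with generators $\vartheta_i$. Define operators $\partial_i,\partial_i'$ on $A$, vanishing on $1$, by
\[
\partial_i(\vartheta_jx)=\delta_{ij}x+v^{-(\alpha_i,\alpha_j)}\vartheta_j\partial_i(x),\qquad
\partial_i'(x\vartheta_j)=\delta_{ij}x+v^{-(\alpha_i,\alpha_j)}\partial'_i(x)\vartheta_j .
\]
Normalize Lusztig's form by $(e_i,\vartheta_i)=1$, and multiply it in weight $\alpha=\sum a_i\alpha_i$ by $v^{-(\alpha,\alpha)/4+\sum a_id_i/2}$. The resulting pairing $\ff\times A\to\F$ satisfies
\begin{equation}\label{eq:pair}
\begin{aligned}
\langle u,\vartheta_ix\rangle&=v^{-(\alpha_i,|x|)/2}\langle\ir u,x\rangle,&
\langle u,x\vartheta_i\rangle&=v^{-(\alpha_i,|x|)/2}\langle r_iu,x\rangle,\\
\langle u,\partial_ix\rangle&=v^{-(\alpha_i,|u|)/2}\langle ue_i,x\rangle,&
\langle u,\partial'_ix\rangle&=v^{-(\alpha_i,|u|)/2}\langle e_iu,x\rangle .
\end{aligned}
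\end{equation}
The basis $\{b^\vee\mid b\in\sB\}$ dual to $\sB$ is the rescaled dual canonical basis. Its elements are fixed by the anti-involution of $A$ which fixes the $\vartheta_i$ and inverts $v^{1/2}$.

\subsection{The double canonical basis}\label{subsec:BG}

Let $\fg$ be semisimple with index set $I$. The algebra $\hU$ is generated by $E_i,F_i$ and commuting elements $K_i,K_i'$, subject to the quantum Serre relations and
\begin{gather*}
[E_i,F_j]=\delta_{ij}c_i(K_i'-K_i),\qquad K_iE_j=v^{(\alpha_i,\alpha_j)}E_jK_i,\qquad K_iF_j=v^{-(\alpha_i,\alpha_j)}F_jK_i,\\
K'_iE_j=v^{-(\alpha_i,\alpha_j)}E_jK'_i,\qquad K'_iF_j=v^{(\alpha_i,\alpha_j)}F_jK'_i .
\end{gather*}
It is bigraded, with $E_i$ in degree $(\alpha_i,0)$, $F_i$ in degree $(0,\alpha_i)$, and $K_i,K_i'$ in degree $(\alpha_i,\alpha_i)$. The bar involution is the anti-involution which fixes the generators and inverts $v^{1/2}$. If $K$ is a monomial in the $K_i,K_i'$ and $Kz=v^azK$, put $K\diamond z=v^{-a/2}Kz$. Both halves $\U^\pm$ are copies of $A$, with dual canonical bases $\tB^\pm$.

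Let $\ch^+=\hU/(K_i')_{i\in I}$. Define a linear map $\iota_+:\ch^+\to\hU$ by $Kyx\mapsto Kyx$, for $y\in\U^-$, $x\in\U^+$ and monomials $K$ in the $K_i$. By \cite[Main Theorems 1.3 and 1.5]{BG17}, for $y\in\tB^-$ and $x\in\tB^+$ there are unique bar-invariant homogeneous elements
\begin{align*}
y\circ x&\in yx+\sum v\Z[v]\,K\diamond(y'x')\subset\ch^+,\\
y\bullet x&\in\iota_+(y\circ x)+\sum v^{-1}\Z[v^{-1}]\,K\diamond\iota_+(y'\circ x')\subset\hU .
\end{align*}
Here $y'\in\tB^-$ and $x'\in\tB^+$. In the first line $K\ne1$, and in the second $K$ involves some $K_i'$. The elements $K\diamond(y\bullet x)$ form the double canonical basis, and its structure constants lie in $\cz$ \cite{BG17}.

Put $\iota(x\otimes y)=\iota_+(xy)$. Applying the bar involution to the first line and substituting in the second gives
\begin{equation}\label{eq:KLdiag}
y\bullet x\in\iota(x\otimes y)+\sum_{K\neq1}v^{-1}\Z[v^{-1}]\,K\diamond\iota(x'\otimes y').
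\end{equation}
The next lemma is known from Hall algebras (cf.\ \cite[\S3.4]{LP}). We derive it from the definition above.

\begin{lemma}\label{lem:diag}
For $x\in\U^+$ and $y\in\U^-$,
\begin{align*}
F_i\,\iota(x\otimes y)&=\iota(x\otimes F_iy)+c_iK_i\,\iota(\partial_ix\otimes y),\\
E_i\,\iota(x\otimes y)&=\iota(E_ix\otimes y)+c_iK'_i\,\iota(x\otimes\partial_iy).
\end{align*}
\end{lemma}

\begin{proof}
The map $\iota_+$ commutes with left multiplication by $F_i$ and $K_i$, and in $\ch^+$ we have
\begin{equation}\label{eq:heis}
F_ix=xF_i+c_iK_i\partial_i(x).
\end{equation}
This gives the first formula. Let $\phi$ be the automorphism of $\ch^+$ which fixes each $E_j$ and multiplies $F_j$ and $K_j$ by $v^{-(\alpha_i,\alpha_j)}$. The rules
\[
\partial(ab)=\partial(a)b+\phi(a)\partial(b),\qquad \partial F_j=\delta_{ij},\qquad \partial E_j=\partial K_j=0
\]
respect the relations of $\ch^+$. Moving $E_i$ through $Kyx$ in $\hU$ shows that $E_i\iota_+(h)=\iota_+(E_ih)+c_iK_i'\iota_+(\partial h)$ for all $h\in\ch^+$. Since $\partial(xy)=x\,\partial_i(y)$, the second formula follows.
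\end{proof}

We write $\cU$ for the algebra obtained from $\hU$ by adjoining $K_\mu,K_\mu'$ for all weights $\mu$, and put $\U=\cU/(K_\mu K_\mu'-1)$. The double canonical basis extends to $\cU$ by the $\diamond$-action and descends to a basis $\BB$ of $\U$. This does not affect whether the structure constants are positive.

\subsection{$\imath$Quantum groups}\label{subsec:iQG}

Let $\tau$ be an involution of $\I$ preserving the form. Let $\cUi$ be the associated quasi-split universal $\imath$quantum group \cite{CLPRW2}, with generators $B_i$ and with its Cartan part enlarged to $\{\K_\lambda\mid\lambda\in P\}$. Here $\K_{\alpha_i}$ is the bar-invariant multiple $v^{(\alpha_i,\alpha_{\tau i})/2}\widetilde k_i$ of the usual generator. We need only the following properties, where $\gamma_i=c_iv^{-(\alpha_i,\alpha_{\tau i})/2}$.
\begin{itemize}
\item[(I1)] We have $\K_\lambda B_j=v^{(\tau\lambda-\lambda,\alpha_j)}B_j\K_\lambda$. There is a bar anti-involution fixing all $B_j$ and $\K_\lambda$.
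\item[(I2)] There is a linear map $\iota:A\to\cUi$ with $\iota(1)=1$ such that the elements $\K_\lambda\iota(b^\vee)$ form a basis, and
\[
B_i\,\iota(x)=\iota(\vartheta_ix)+\gamma_i\K_{\alpha_i}\iota(\partial_{\tau i}x).
\]
\item[(I3)] Put $\K_\lambda\diamond\iota(x)=v^{(\lambda-\tau\lambda,|x|)/2}\K_\lambda\iota(x)$. For $\lambda\in P$ and $b\in\sB$ there is a bar-invariant element
\[
\bb(\lambda,b)\in\K_\lambda\diamond\iota(b^\vee)+\sum_{\lambda',\ |b'|<|b|}v^{-1}\Z[v^{-1}]\,\K_{\lambda'}\diamond\iota(b'^\vee).
\]
\end{itemize}
The $\bb(\lambda,b)$ form the \emph{dual canonical basis}. Property (I2) is the $\imath$Hopf product of \cite{CLPRW1} with left factor $\vartheta_i$, and (I3) is \cite[Theorem B]{CLPRW2}.

The algebra $\cU$ is the \emph{diagonal case}. Here $\I=I\sqcup I'$ consists of two copies of $I$ exchanged by $\tau$, and
\[
A=\U^+\otimes\U^-,\qquad B_i=E_i,\quad B_{i'}=F_i,\qquad \K_{\alpha_i}=K_i',\quad\K_{\alpha_{i'}}=K_i .
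\]
In this case (I2) is Lemma \ref{lem:diag}, (I3) is \eqref{eq:KLdiag}, and the $\bb(\lambda,b)$ form the double canonical basis.

\begin{lemma}\label{lem:right}
We have $\iota(x)B_i=\iota(x\vartheta_i)+\gamma_i\,\iota(\partial'_{\tau i}x)\K_{\alpha_{\tau i}}$.
\end{lemma}

\begin{proof}
This is clear for $x=1$. Assume it up to the degree of $x$, and multiply $\iota(\vartheta_jx)=B_j\iota(x)-\gamma_j\K_{\alpha_j}\iota(\partial_{\tau j}x)$ by $B_i$ on the right. Since $\partial_{\tau j}$ commutes with $\partial'_{\tau i}$, we obtain
\[
\iota(\vartheta_jx\vartheta_i)+\gamma_i\iota(\vartheta_j\partial'_{\tau i}x)\K_{\alpha_{\tau i}}+\gamma_j\K_{\alpha_j}\iota\big(\partial_{\tau j}(x\vartheta_i)-\partial_{\tau j}(x)\vartheta_i\big).
\]
By (I1), the last term equals $\delta_{j,\tau i}\gamma_iv^{-(\alpha_{\tau i},|x|)}\iota(x)\K_{\alpha_{\tau i}}$. This is the required formula for $\vartheta_jx$.
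\end{proof}

\section{The range of positivity}\label{sec:pos}

In this section $\ff$ is attached to $\fg$, and we identify $A$ with $\U^+$.

\subsection{Structure constants to first order}

Fix $i\in I$, and let $R_i$ be the quotient of $\hU$ by the ideal generated by $K_i^2$, all $K_j'$, and all $K_j$ with $j\ne i$. This ideal is spanned by the basis elements $K\diamond(y\bullet x)$ with $K\notin\{1,K_i\}$. Hence the coefficients of the remaining basis elements in a product can be computed in $R_i$.

Let $x\mapsto x^\tp$ be the $\F$-linear anti-isomorphism $\U^+\to\U^-$ with $E_j\mapsto F_j$. It maps $\tB^+$ onto $\tB^-$. Define an operator $D$ on $\U^+$ by $\langle u,Dx\rangle=\langle ue_i,x\rangle$, and write
\[
Dx=\sum_{x_1\in\tB^+}a(x,x_1)\,x_1\qquad(x\in\tB^+).
\]
Thus $a(b^\vee,b_1^\vee)$ is the coefficient of $b$ in $b_1e_i$, and it is bar-invariant. For bar-invariant $a\in\Z[v^{\pm1}]$, define $p(a)\in v^{-1}\Z[v^{-1}]$ by $\ov{p(a)}-p(a)=c_ia$.

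\begin{lemma}\label{lem:first}
For $x,y\in\tB^+$, the following hold in $R_i$:
\begin{align}
y^\tp x&=xy^\tp+c_iK_i\diamond\big(Dx\,(Dy)^\tp\big),\label{eq:first1}\\
xy^\tp&=y^\tp\bullet x+\sum_{x_1,y_1}p\big(a(x,x_1)a(y,y_1)\big)\,K_i\diamond(y_1^\tp\bullet x_1).\label{eq:first2}
\end{align}
\end{lemma}

\begin{proof}
In $R_i$, the halves $\U^+$ and $\U^-$ commute inside any multiple of $K_i$. Applying \eqref{eq:heis} to each letter of $y^\tp$ therefore gives
\[
y^\tp x=xy^\tp+c_iv^{(\alpha_i,|x|-\alpha_i)}\partial_i(x)(\partial_iy)^\tp K_i .
\]
By \eqref{eq:pair} we have $\partial_ix=v^{-(\alpha_i,|x|-\alpha_i)/2}Dx$, and likewise for $y$. Passing to the $\diamond$-action contributes $v^{-(\alpha_i,|x|-|y|)/2}$. These powers of $v$ cancel, which proves \eqref{eq:first1}.

By \eqref{eq:KLdiag}, an identity of the form \eqref{eq:first2} holds with some coefficients in $v^{-1}\Z[v^{-1}]$. Comparing its bar conjugate with \eqref{eq:first1} determines them.
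\end{proof}

We also need some elements of $\sB$. For monomials $u=e_{i_1}^{(a_1)}e_{i_2}^{(a_2)}\cdots$ and $u'=e_{j_1}^{(b_1)}e_{j_2}^{(b_2)}\cdots$, iterating the coproduct gives the standard formula (see \cite{Re,DD})
\begin{equation}\label{eq:form}
(u,u')=\sum_{\mathsf m}v^{q(\mathsf m)}\big(1+O(v^{-1})\big).
\end{equation}
The sum is over $\N$-matrices $\mathsf m=(m_{kl})$ with row sums $a_k$ and column sums $b_l$ such that $m_{kl}=0$ unless $i_k=j_l$, and
\[
q(\mathsf m)=\sum_{k<k',\,l>l'}(\alpha_{i_k},\alpha_{i_{k'}})m_{kl}m_{k'l'}+\sum_{k,\,l<l'}d_{i_k}m_{kl}m_{kl'}+\sum_{l,\,k<k'}d_{j_l}m_{kl}m_{k'l}.
\]

\begin{lemma}\label{lem:tight}
Let $u$ be a product of divided powers of distinct generators other than $e_j$. If $a+c\le-\langle h_j,|u|\rangle$, then $e_j^{(a)}ue_j^{(c)}\in\sB$.
\end{lemma}

\begin{proof}
When this monomial is paired with itself, a matrix in \eqref{eq:form} is determined by its off-diagonal entry $s$. We have $q=2d_js(a+c-s+\langle h_j,|u|\rangle)$, which is negative for $s>0$. So the monomial lies in $\pm\sB$ by (B1). So do its initial segments, since they have no repeated generator. The signs are $+$ by induction, using the last assertion of (B2).
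\end{proof}

\subsection{A negative structure constant}

If $\fg$ is not simply-laced, it has simple roots $\alpha_1,\alpha_2$ with
\[
(\alpha_1,\alpha_1)=2n,\qquad(\alpha_2,\alpha_2)=2,\qquad(\alpha_1,\alpha_2)=-n,\qquad n\in\{2,3\}.
\]
By Lemma \ref{lem:tight}, the following are elements of $\tB^+$:
\[
X=(e_2^{(n)}e_1)^\vee,\quad Y=(e_2^{(n-1)}e_1e_2)^\vee,\quad X'=(e_2^{(n)}e_1^{(2)})^\vee,\quad Y'=(e_2^{(n-1)}e_1^{(2)}e_2)^\vee .
\]

\begin{theorem}\label{thm:rank2}
The coefficient of $K_1\diamond(Y^\tp\bullet Y)$ in $(X^\tp\bullet X)(F_1\bullet E_1)$ is $-1$ if $n=2$, and $-v-v^{-1}$ if $n=3$.
\end{theorem}

\begin{proof}
We work in $R_1$. Since $DX=E_2^n$, $DE_1=1$ and $p(1)=v^{-n}$, formula \eqref{eq:first2} gives
\[
X^\tp\bullet X=XX^\tp-v^{-n}K_1E_2^nF_2^n,\qquad F_1\bullet E_1=E_1F_1-v^{-n}K_1 .
\]
By \eqref{eq:first1}, the product of these two elements is
\[
(XE_1)(E_1X)^\tp-v^{-n}K_1(E_2^nE_1)(E_1E_2^n)^\tp+c_1X(K_1\diamond F_2^n)F_1-v^{-n}K_1XX^\tp .
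\]
The last two terms lie in $K_1X\U^-$, so they do not contribute.

By \eqref{eq:pair}, the coefficient of $Y$ in $E_2^nE_1$ is $v^{n^2/2-n}[n]$. Its coefficient in $E_1E_2^n$ is the bar conjugate. So the second term contributes $-v^{-n}[n]^2$.

For the first term, the Serre relation $e_1e_2e_1=e_1^{(2)}e_2+e_2e_1^{(2)}$ gives
\[
e_2^{(n-1)}e_1e_2\cdot e_1=e_2^{(n-1)}e_1^{(2)}e_2+[n]\,e_2^{(n)}e_1^{(2)} .
\]
Hence $a(x,Y)$ is $1$ for $x=Y'$, is $[n]$ for $x=X'$, and is zero otherwise. By \eqref{eq:pair}, $XE_1$ contains $X'$ with coefficient $v^{n^2/2}$. It does not contain $Y'$, because $r_1(e_2^{(n-1)}e_1^{(2)}e_2)$ is a multiple of $e_2^{(n-1)}e_1e_2$. Since $E_1X=\ov{XE_1}$, formula \eqref{eq:first2} shows that the first term contributes $p([n]^2)$.

The coefficient is therefore $p([n]^2)-v^{-n}[n]^2$. For $n=2$ this is
\[
(2v^{-2}+v^{-4})-(1+2v^{-2}+v^{-4})=-1 .
\]
For $n=3$ it is
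\[
(v^{-1}+3v^{-3}+2v^{-5}+v^{-7})-(v+2v^{-1}+3v^{-3}+2v^{-5}+v^{-7})=-v-v^{-1}.\qedhere
\]
\end{proof}

Together with \cite[Theorem A]{LP}, this proves the first assertion of Theorem \ref{thm:A}.

\subsection{The conjecture of Berenstein and Greenstein}

The conjecture asserts that each $b_-b_+$, with $b_\pm\in\tB^\pm$, has coefficients in $\N[v^{\pm1}]$ in the double canonical basis.

\begin{lemma}\label{lem:reduce}
If the conjecture holds for $\fg$, then $be_i\in\N[v^{\pm1}]\sB$ for all $b\in\sB$ and $i\in I$.
\end{lemma}

\begin{proof}
Let $a=a(y,y_1)$. By the bar conjugate of \eqref{eq:first2}, the coefficient of $K_i\diamond y_1^\tp$ in $y^\tp E_i$ is $\ov{p(a)}$. So $\ov{p(a)}$ has nonnegative coefficients. Now
\[
a=(v_i^{-1}+v_i^{-3}+\cdots)\big(\ov{p(a)}-p(a)\big),
\]
and $p(a)$ contributes only negative powers of $v$. Hence $a$ has nonnegative coefficients in degrees $\ge0$, and so in all degrees by bar-invariance.
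\end{proof}

\begin{theorem}\label{thm:BG}
The conjecture fails if the Dynkin diagram of $\fg$ has a subdiagram of type $C_3$.
\end{theorem}

\begin{proof}
Suppose that it holds. We work in the subalgebra of $\ff$ of type $C_3$, where $d_1=d_2=1$, $d_3=2$, $(\alpha_1,\alpha_2)=-1$, $(\alpha_2,\alpha_3)=-2$, and $e_1,e_3$ commute. Put
\[
u=e_2e_1e_3e_2^{(2)}e_1e_3e_2,\qquad u'=e_2^{(2)}e_1^{(2)}e_3^{(2)}e_2^{(2)} .
\]
By Lemma \ref{lem:tight}, $u'\in\sB$.

\emph{Step 1: $u-u'\in\sB$.} In \eqref{eq:form} for $(u,u)$, a matrix is given by three data: one of the seven $3\times3$ matrices with margins $(1,2,1)$ for the letter $2$, and $s,s'\in\{0,1\}$ recording whether the two letters $1$, respectively $3$, are exchanged. We have $q=q_0+q'(s)+2q'(s')$, with the following values.
\[
\begin{array}{l|ccc}
\text{off-diagonal entries for the letter }2&q_0&q'(0)&q'(1)\\\hline
\text{none}&0&0&-2\\
\{12,21\}\text{ or }\{23,32\}&4&-2&-2\\
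\{12,21,23,32\}&6&-4&-2\\
\{13,31\}&10&-4&-6\\
\{12,23,31\}\text{ or }\{21,32,13\}&8&-4&-4
\end{array}
\]
Thus $q\le0$, with equality exactly twice, and $(u,u)=2+O(v^{-1})$. For $(u,u')$ there are four matrices. Their first columns for the letter $2$ are $(1,1,0)$, $(0,2,0)$, $(1,0,1)$, $(0,1,1)$, and $q=0,-4,-4,-6$ respectively. So $(u,u')=1+O(v^{-1})$, and (B1) gives $u-u'\in\pm\sB$. Since $[2]u$ is a nonzero product of generators, Lemma \ref{lem:reduce} excludes the minus sign.

\emph{Step 2: $(u-u')e_3$ has a negative coefficient.} By (B2), the left ideal $J=\ff e_1+\ff e_2+\ff e_3^{(3)}$ is spanned by a subset of $\sB$. The Serre relations and their higher versions \cite[\S7.1]{Lus93} give
\begin{gather*}
e_3e_2e_3=e_2e_3^{(2)}+e_3^{(2)}e_2,\qquad e_2^{(2)}e_1e_2=e_1e_2^{(3)}+[2]e_2^{(3)}e_1,\\
e_3^{(2)}e_2^{(2)}e_3=e_3e_2^{(2)}e_3^{(2)}+e_3^{(3)}e_2^{(2)}-e_2^{(2)}e_3^{(3)} .
\end{gather*}
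Therefore, modulo $J$,
\begin{align*}
ue_3&\equiv[2]\,b_1e_3^{(2)},& b_1&=e_2e_3e_1^{(2)}e_2^{(3)},\\
u'e_3&\equiv b_2e_3^{(2)},& b_2&=e_2^{(2)}e_1^{(2)}e_3e_2^{(2)} .
\end{align*}
By Lemma \ref{lem:tight}, $b_1,b_2\in\sB$. By (B2), each $b_ke_3^{(2)}$ is either zero in $\ff/J$ or the class of an element of $\sB$.

The ideal $J$ kills the lowest weight vector of the simple module of highest weight $2\omega_3$. Apply the factors of $u'e_3=e_2^{(2)}e_1^{(2)}e_3^{(2)}e_2^{(2)}e_3$ to this vector. In the usual coordinates the weights are
\[
(-2,-2,-2),\ (-2,-2,0),\ (-2,0,-2),\ (-2,0,2),\ (0,-2,2),\ (0,0,0).
\]
Each $e_j^{(n)}$ is applied in a weight $\mu$ with $\langle h_j,\mu\rangle\le-n$, where it is injective. Hence $u'e_3\notin J$. So some element of $\sB$ occurs in $(u-u')e_3$ with coefficient $-1$ or $[2]-1$. This contradicts Step 1 and Lemma \ref{lem:reduce}.
\end{proof}

\section{Transfer operators}\label{sec:transfer}

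We return to the setting of \S\ref{subsec:iQG}. In the diagonal case, $\sU$ is now attached to $\fg\oplus\fg$.

\subsection{Coordinates}

Let $\F[P]$ have basis $\{t^\lambda\}$. We identify $\cUi$ with the space of linear maps $z:\ff\to\F[P]$ which vanish on almost all weight spaces, by
\[
\big(\K_\lambda\diamond\iota(x)\big)(u)=t^\lambda\langle u,x\rangle .
\]
Let $S_i$ be the automorphism $t^\lambda\mapsto v^{(\lambda-\tau\lambda,\alpha_i)/2}t^\lambda$ of $\F[P]$.

\begin{lemma}\label{lem:coord}
For homogeneous $u\in\ff$,
\begin{align*}
(B_iz)(u)&=v^{-(\alpha_i,|u|)/2}\big\{v_i\,S_iz(\ir u)+\gamma_it^{\alpha_i}S_iz(ue_{\tau i})\big\},\\
(zB_i)(u)&=v^{-(\alpha_i,|u|)/2}\big\{v_i\,S_i^{-1}z(r_iu)+\gamma_it^{\alpha_{\tau i}}S_i^{-1}z(e_{\tau i}u)\big\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $z=\K_\lambda\diamond\iota(x)$ and $\kappa=\gamma_iv^{(\alpha_{\tau i}-\alpha_i,|x|-\alpha_{\tau i})/2}$. By (I1), (I2) and Lemma \ref{lem:right},
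\begin{align*}
B_iz&=v^{(\lambda-\tau\lambda,\alpha_i)/2}\big\{\K_\lambda\diamond\iota(\vartheta_ix)+\kappa\,\K_{\lambda+\alpha_i}\diamond\iota(\partial_{\tau i}x)\big\},\\
zB_i&=v^{(\tau\lambda-\lambda,\alpha_i)/2}\big\{\K_\lambda\diamond\iota(x\vartheta_i)+\kappa\,\K_{\lambda+\alpha_{\tau i}}\diamond\iota(\partial'_{\tau i}x)\big\}.
\end{align*}
Now apply \eqref{eq:pair}.
\end{proof}

\subsection{Central elements from traces}

Let $\Theta=1-\sum_ic_if_i\otimes e_i+\cdots$ be the quasi-$R$-matrix of $\sU$. By \cite[Theorem 4.1.2]{Lus93} and its formula for $\Theta$ in dual bases,
\begin{gather*}
\Delta(e_i)\Theta=\Theta(e_i\otimes1+k_i^{-1}\otimes e_i),\\
(1\otimes r_i)\Theta=-c_i\Theta(f_i\otimes1),\qquad(1\otimes\ir)\Theta=-c_i(f_i\otimes1)\Theta .
\end{gather*}
For a finite-dimensional $\sU$-module $V$ and $u\in\ff$, put $\delta(u)=\Delta(u)\Theta\in\End(V)\otimes\ff$. If the second factor of a term of $\delta(u)$ has weight $\beta$, then its first factor has weight $|u|-\beta$.

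\begin{lemma}\label{lem:delta}
We have
\begin{align*}
\delta(e_iu)&=(e_i\otimes1+k_i\otimes e_i)\delta(u),\\
\delta(ue_i)&=\delta(u)(e_i\otimes1+k_i^{-1}\otimes e_i),\\
\delta(\ir u)&=(k_i\otimes\ir)\delta(u)+c_i(k_if_i\otimes1)\delta(u),\\
\delta(r_iu)&=\big((1\otimes r_i)\delta(u)\big)(k_i^{-1}\otimes1)+c_i\delta(u)(f_ik_i^{-1}\otimes1).
\end{align*}
\end{lemma}

\begin{proof}
The first two are clear. Write $\Delta(u)=\sum u_1k_{|u_2|}\otimes u_2$ with $u_1,u_2\in\ff$. Coassociativity gives
\begin{gather*}
(1\otimes r_i)\Delta(u)=\Delta(r_iu)(k_i\otimes1),\qquad \Delta(\ir u)=\sum\ir(u_1)k_{|u_2|}\otimes u_2,\\
(1\otimes\ir)\Delta(u)=\sum r_i(u_1)k_ik_{|u_2|}\otimes u_2 .
\end{gather*}
By the Leibniz rules,
\begin{align*}
(1\otimes r_i)\delta(u)&=\delta(r_iu)(k_i\otimes1)-c_i\delta(u)(f_i\otimes1),\\
(1\otimes\ir)\delta(u)&=\Big(\sum\big(r_i(u_1)k_i-c_iu_1f_i\big)k_{|u_2|}\otimes u_2\Big)\Theta .
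\end{align*}
The first line is the fourth formula. By \eqref{eq:comm}, the second line equals $(k_i^{-1}\otimes1)\delta(\ir u)-c_i(f_i\otimes1)\delta(u)$, which is the third formula.
\end{proof}

Let $T_i$ be Lusztig's operator $T'_{i,-1}$ \cite[\S5.2, \S37.1]{Lus93}, and let $T=T_{w_0}$. Conjugation by $T_i$ sends $e_i$ to $-k_i^{-1}f_i$ and $f_i$ to $-e_ik_i$. If $e_i\eta=0$ and $\langle h_i,\wt\eta\rangle=d$, then
\begin{equation}\label{eq:T}
T_if_i^{(j)}\eta=(-1)^jv_i^{-j(d-j+1)}f_i^{(d-j)}\eta .
\end{equation}
Let $\sigma=-w_0\tau$, regarded also as an involution of $\I$, and let $P^+_\sigma$ be the set of $\sigma$-invariant dominant weights. For $\nu\in P^+_\sigma$, let $V=V(\nu)$ be the simple module with highest weight vector $\eta_\nu$. Let $\hat\sigma$ be the operator on $V$ which fixes $\eta_\nu$ and induces the diagram automorphism $\sigma$.

Define $\Xi\in\End(V)\otimes\F[P]$ to be $t^{-\mu}T\hat\sigma$ on the weight space $V_\mu$. Then
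\begin{equation}\label{eq:Xi}
\Xi k_\mu=k_{-\tau\mu}\Xi,\qquad\Xi f_i=-t^{\alpha_i}e_{\tau i}k_{\tau i}\Xi,\qquad\Xi e_i=-t^{-\alpha_i}k_{\tau i}^{-1}f_{\tau i}\Xi .
\end{equation}
For $z\in\cUi$ put $\delta_z(u)=(1\otimes z)\delta(u)$, and define
\[
(\cc_\nu z)(u)=\tr_V\big(\delta_z(u)\,\Xi\big).
\]
Since $\Xi$ maps $V_\mu$ to $V_{-\tau\mu}$, only the values $z(u')$ with $|u|-|u'|=\mu+\tau\mu$, for a weight $\mu$ of $V$, enter this trace. In particular $\cc_\nu z\in\cUi$.

\begin{proposition}\label{prop:central}
The operator $\cc_\nu$ is multiplication by a central element $C_\nu$, and $C_\nu(u)=\tr_V(u\,\Xi)$.
\end{proposition}

\begin{proof}
It suffices to show that $\cc_\nu$ commutes with left and right multiplication by the generators; then $C_\nu=\cc_\nu(1)$. For $\K_\lambda$ this holds because $\mu+\tau\mu$ is $\tau$-invariant. Fix $i$, and put
\[
H=k_{-\alpha_i/2}\,\Xi\,k_{\alpha_i/2}=\Xi\,k_{(\alpha_i+\alpha_{\tau i})/2},\qquad \Xi_\pm=S_i^{\pm1}\Xi=\Xi\,k_{\pm(\alpha_{\tau i}-\alpha_i)/2}.
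\]
From \eqref{eq:Xi} and the definition of $\gamma_i$ we obtain
\begin{align}
\Xi_+k_i=k_{\tau i}^{-1}\Xi_+&=H,& v_ic_iHf_i+\gamma_it^{\alpha_i}e_{\tau i}\Xi_+&=0,\label{eq:plus}\\
k_i^{-1}\Xi_-=\Xi_-k_{\tau i}&=H,& v_ic_if_iH+\gamma_it^{\alpha_{\tau i}}\Xi_-e_{\tau i}&=0.\label{eq:minus}
\end{align}

Let $w=S_iz$, $w'(u)=w(\ir u)$ and $w''(u)=w(ue_{\tau i})$. Apply Lemma \ref{lem:coord} to the second factor of $\delta(u)$. The scalar $v^{-(\alpha_i,|u'|)/2}$ on this factor amounts to $v^{-(\alpha_i,|u|)/2}$ times conjugation of the first factor by $k_{\alpha_i/2}$. Hence
\begin{equation}\label{eq:both}
v^{(\alpha_i,|u|)/2}\,\cc_\nu(B_iz)(u)=\tr\big((v_i\delta_{w'}(u)+\gamma_it^{\alpha_i}\delta_{w''}(u))H\big).
\end{equation}
On the other hand, Lemmas \ref{lem:coord} and \ref{lem:delta} show that $v^{(\alpha_i,|u|)/2}(B_i\,\cc_\nu z)(u)$ is the trace of
\[
\Big(v_ik_i\delta_{w'}(u)+v_ic_ik_if_i\delta_w(u)+\gamma_it^{\alpha_i}\big(\delta_w(u)e_{\tau i}+\delta_{w''}(u)k_{\tau i}^{-1}\big)\Big)\Xi_+ .
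\]
By \eqref{eq:plus} and cyclicity of the trace, the two terms containing $\delta_w(u)$ cancel, and the other two give \eqref{eq:both}.

For right multiplication, let $w=S_i^{-1}z$, $w'(u)=w(r_iu)$ and $w''(u)=w(e_{\tau i}u)$. Then $v^{(\alpha_i,|u|)/2}\cc_\nu(zB_i)(u)$ is the right side of \eqref{eq:both} with $t^{\alpha_{\tau i}}$ in place of $t^{\alpha_i}$. The corresponding expression for $(\cc_\nu z)B_i$ is the trace of
\[
\Big(v_i\delta_{w'}(u)k_i^{-1}+v_ic_i\delta_w(u)f_ik_i^{-1}+\gamma_it^{\alpha_{\tau i}}\big(e_{\tau i}\delta_w(u)+k_{\tau i}\delta_{w''}(u)\big)\Big)\Xi_- .
\]
The two agree by \eqref{eq:minus}.
\end{proof}

\subsection{The limit $v\to\infty$}

Fix a reduced word $(i_1,\dots,i_N)$ of $w_0$. For $n\in\N^N$, the PBW monomial $e^{(n)}\in\ff$ is characterized by the operator identity
\[
e^{(n)}T=e_{i_1}^{(n_1)}T_{i_1}\cdots e_{i_N}^{(n_N)}T_{i_N}.
\]
The $e^{(n)}$ span the same $\cz$-module and the same $\ca$-module as $\sB$, and they are congruent modulo $\fm$ to the elements $b_n$ of $\sB$, bijectively \cite{Lus90,Sai,Lus96}. We write $\bb(\lambda,n)=\bb(\lambda,b_n)$.

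Let $\cUi_\cz$ and $\cl$ be the $\cz$-span and the $\ca$-span of the dual canonical basis. By (I3), they consist of those $z$ for which all $z(e^{(n)})$ lie in $\cz[P]$, respectively in $\ca[P]$. Moreover,
\begin{equation}\label{eq:std}
\bb(\lambda,m)(e^{(n)})\equiv\delta_{mn}t^\lambda\pmod\fm .
\end{equation}

On tensor products we have
\[
\Delta(T_i)=\Theta_i(T_i\otimes T_i),\qquad \Delta(T)=\Theta(T\otimes T),
\]
where $\Theta_i$ is the rank one quasi-$R$-matrix; see \cite[5.3.4]{Lus93} and \cite{KR,LS}. Thus there are operators $M_i^{a,b}$, preserving the integral form of $V$, such that
\[
\Delta(e_i^{(a)}T_i)=\sum_bM_i^{a,b}\otimes e_i^{(b)}T_i .
\]
Multiplying these identities along the reduced word gives
\begin{equation}\label{eq:chain}
\delta(e^{(n)})(T\otimes1)=\sum_mM_{i_1}^{n_1,m_1}\cdots M_{i_N}^{n_N,m_N}\otimes e^{(m)} .
\end{equation}
Let $\cb(\nu)$ be the crystal of $V(\nu)$ at $v=\infty$.

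\begin{lemma}\label{lem:rank1}
The operator $M_i^{a,b}$ preserves the crystal lattice of $V(\nu)$. Modulo $\fm$, it fixes $p\in\cb(\nu)$ if $a-b=\langle h_i,\wt p\rangle$ and $\varepsilon_i(p)\le b$. Otherwise it sends $p$ to a multiple, possibly zero, of some $\tilde f_i^sp$ with $s>0$.
\end{lemma}

\begin{proof}
The crystal base is a direct sum of $i$-strings, so we may take $\sU$ of type $A_1$ and $V=V(d)$.

For $d=1$, use the basis $x_0,\ x_1=fx_0$. Then $\Delta(e^{(a)})=k^a\otimes e^{(a)}+e\otimes e^{(a-1)}$ and $\Theta=1-(v-v^{-1})f\otimes e$. Together with \eqref{eq:T}, this shows that the nonzero matrix entries are
\begin{align*}
M^{a,a-1}x_0&=x_0\quad(a\ge1),& M^{a,a+1}x_1&=(1-v^{-2a-2})x_1,\\
M^{a,a}x_0&=v^{-a}x_1,& M^{a,a}x_1&=-v^{-a-1}x_0 .
\end{align*}

In general, embed $V(d)$ in $V(1)^{\otimes d}$. Then $f^{(j)}\eta\equiv x_0^{\otimes(d-j)}\otimes x_1^{\otimes j}$ modulo $\fm$. By coassociativity, $M^{a,b}$ acts as
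\[
\sum_{a_1,\dots,a_{d-1}\ge0} M^{a,a_1}\otimes M^{a_1,a_2}\otimes\cdots\otimes M^{a_{d-1},b}.
\]
It therefore preserves the lattice, and modulo $\fm$ it never changes an $x_1$ into an $x_0$. A term which fixes $x_0^{\otimes(d-j)}\otimes x_1^{\otimes j}$ corresponds to a path in $\N$ from $a$ to $b$ with $d-j$ steps down followed by $j$ steps up. Such a path exists exactly when $a-b=d-2j$ and $b\ge j$, and it then contributes $1$. Since $M^{a,b}$ maps weight spaces to weight spaces, the lemma follows.
\end{proof}

For $\mu\in P$ put $\ul\mu=(\langle h_{i_k},\mu\rangle)_{k}\in\Z^N$. For $m\in\N^N$ define $\Lambda(m)\in P^+_\sigma$ by
\[
\langle h_i,\Lambda(m)\rangle=\min\{m_k\mid i_k\in\{i,\sigma i\}\}.
\]
If $\mu$ is $\sigma$-invariant and $m+\ul\mu\in\N^N$, then $\Lambda(m+\ul\mu)=\Lambda(m)+\mu$. For $\Lambda\in P^+_\sigma$, let $\cb(\nu;\Lambda)$ be the set of $\hat\sigma$-fixed $p\in\cb(\nu)$ with $\varepsilon_i(p)\le\langle h_i,\Lambda\rangle$ for all $i$.

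\begin{proposition}\label{prop:limit}
Multiplication by $C_\nu$ preserves $\cUi_\cz$ and $\cl$, and
\[
C_\nu\,\bb(\lambda,m)\equiv\sum_{p\in\cb(\nu;\Lambda(m))}\bb(\lambda-\wt p,\ m+\ul{\wt p})\pmod{\fm\cl}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:chain}, $(C_\nu z)(e^{(n)})$ is the sum over $m$ of $z(e^{(m)})$ times the trace of the operator given on $V_\mu$ by
\[
t^{-\mu}M_{i_1}^{n_1,m_1}\cdots M_{i_N}^{n_N,m_N}\hat\sigma .
\]
These traces lie in $\cz[P]$, and in $\ca[P]$ by Lemma \ref{lem:rank1}. This proves the first assertion.

The operator $\hat\sigma$ permutes $\cb(\nu)$ and preserves the heights of weights. Modulo $\fm$, no factor $M_{i_k}^{n_k,m_k}$ increases the height. So $p\in\cb(\nu)$ contributes to the trace only if $\hat\sigma$ and every factor fix $p$, and it then contributes $t^{-\wt p}$. By Lemma \ref{lem:rank1}, this means that $\hat\sigma p=p$, $n=m+\ul{\wt p}$, and $\varepsilon_{i_k}(p)\le m_k$ for all $k$. As $\varepsilon_i(p)=\varepsilon_{\sigma i}(p)$, the last condition says that $p\in\cb(\nu;\Lambda(m))$. Now use \eqref{eq:std}.
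\end{proof}

\section{Factorization of the dual canonical basis}\label{sec:factor}

\subsection{The center}

The \emph{level} of $z\in\cUi$ is the largest height of a weight on which $z$ does not vanish. By (I3), the elements of level at most $\ell$ are spanned by the $\bb(\lambda,b)$ with $|b|$ of height at most $\ell$. If $z$ has level $\ell$ and $|b|$ has height $\ell$, then the coefficient of $\bb(\lambda,b)$ in $z$ is the coefficient of $t^\lambda$ in $z(b)$.

By Proposition \ref{prop:central}, the level of $C_\nu$ is the height of $\nu+\tau\nu$. It is attained only in this weight, where
\begin{equation}\label{eq:top}
uT\eta_\nu=t^\nu C_\nu(u)\,\eta_\nu\qquad(|u|=\nu+\tau\nu).
\end{equation}
By \eqref{eq:T}, the lowest weight vector $T\eta_\nu$ is obtained from $\eta_\nu$ by a monomial in divided powers, so it is bar-invariant. Hence $t^\nu C_\nu(b)$ is a bar-invariant scalar for all $b\in\sB$ of weight $\nu+\tau\nu$. It follows that $\ov{C_\nu}-C_\nu$ has smaller level than $C_\nu$.

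The next proof contains a form of Caldero's description of the $v$-central elements of $\ff$ \cite{Cal}.

\begin{lemma}\label{lem:center}
A central element of level at most $\ell$ is a linear combination of elements $\K_\kappa C_\nu$ of level at most $\ell$, with $\tau\kappa=\kappa$ and $\nu\in P^+_\sigma$.
\end{lemma}

\begin{proof}
Let $z$ be central of level $\ell$. Choose $\lambda$ and a weight $\alpha$ of height $\ell$ such that the coefficient $\varphi$ of $t^\lambda$ in $z|_{\ff_\alpha}$ is nonzero. Commutation with the Cartan part gives $\tau\alpha=\alpha$. Put $\zeta=\tau\lambda-\lambda$. By Lemma \ref{lem:coord} and the maximality of $\ell$,
\[
\varphi(\ir u)=v^{(\zeta,\alpha_i)}\varphi(r_iu)\qquad(|u|=\alpha+\alpha_i).
\]

Let $M=\ff\xi$ be the Verma module of lowest weight $(\zeta-\alpha)/2$. Regard $\varphi$ as a functional on $M$ supported in the weight $\nu=(\zeta+\alpha)/2$. By \eqref{eq:comm}, the displayed identity says that $\varphi$ vanishes on $f_iM$ for all $i$.

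Let $M'$ be the largest submodule in the kernel of $\varphi$. The triangular decomposition gives $\varphi(\sU x)=\varphi(\ff x)$ for each weight vector $x\in M$. So all weights of $M/M'$ are at most $\nu$, and $\nu$ occurs. Thus $M/M'$ is a finite-dimensional lowest weight module, hence simple, with highest weight $\nu$. It follows that $\nu\in P^+$, that $w_0\nu=(\zeta-\alpha)/2=-\tau\nu$, and that $\varphi$ is determined up to a scalar by $\lambda$ and $\alpha$.

In particular $\nu\in P^+_\sigma$, $\alpha=\nu+\tau\nu$, and $\kappa=\lambda+\nu$ is $\tau$-invariant. By \eqref{eq:top}, the central element $\K_\kappa C_\nu$ has exactly one component of height $\ell$, and it belongs to the same pair $(\lambda,\alpha)$. Subtracting a multiple of it removes $\varphi$. We conclude by induction.
\end{proof}

\subsection{The factorization theorem}

For $\nu\in P^+_\sigma$ put $Z_\nu=\bb(-\nu,\ul\nu)$. Call $\bb(\lambda,m)$ \emph{primitive} if $\Lambda(m)=0$.

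\begin{theorem}\label{thm:factor}
The elements $\K_\kappa Z_\nu$, with $\tau\kappa=\kappa$ and $\nu\in P_\sigma^+$, form a basis of the center of $\cUi$. For all $\lambda$ and $m$,
\begin{equation}\label{eq:LR}
Z_\nu\,\bb(\lambda,m)=\sum_{p\in\cb(\nu;\Lambda(m))}\bb(\lambda-\wt p,\ m+\ul{\wt p}).
\end{equation}
Every element of the dual canonical basis is uniquely of the form $Z_\nu b$ with $\nu\in P^+_\sigma$ and $b$ primitive.
\end{theorem}

\begin{proof}
The set $\cb(\nu;0)$ consists of the highest weight element alone. So Proposition \ref{prop:limit}, applied to $1=\bb(0,0)$, gives $C_\nu\equiv Z_\nu$ modulo $\fm\cl$. We prove by induction on the level of $C_\nu$ that
\begin{equation}\label{eq:ZC}
Z_\nu\in C_\nu+\sum(\cz\cap\fm)\,\K_\kappa C_{\nu'},
\end{equation}
where the sum is over $\tau$-invariant $\kappa$ and over $C_{\nu'}$ of smaller level.

The element $\ov{C_\nu}-C_\nu$ is central and has smaller level than $C_\nu$. By Lemma \ref{lem:center} and induction, it equals $\sum a_{\kappa\nu'}\K_\kappa Z_{\nu'}$. The $\K_\kappa Z_{\nu'}=\bb(\kappa-\nu',\ul{\nu'})$ are distinct basis elements, and $C_\nu\in\cUi_\cz$. Hence $a_{\kappa\nu'}\in\cz$ and $\ov{a_{\kappa\nu'}}=-a_{\kappa\nu'}$. Write $a_{\kappa\nu'}=g_{\kappa\nu'}-\ov{g_{\kappa\nu'}}$ with $g_{\kappa\nu'}\in\cz\cap\fm$. Then
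\[
C_\nu+\sum g_{\kappa\nu'}\K_\kappa Z_{\nu'}
\]
is bar-invariant, lies in $\cUi_\cz\cap\cl$, and is congruent to $Z_\nu$ modulo $\fm\cl$.

A bar-invariant element of $\cUi_\cz\cap\cl$ has integer coefficients in the dual canonical basis, so it is determined by its class modulo $\fm\cl$. The displayed element therefore equals $Z_\nu$. This proves \eqref{eq:ZC}, and the first assertion follows from Lemma \ref{lem:center}.

By \eqref{eq:ZC} and Proposition \ref{prop:limit}, $Z_\nu\bb(\lambda,m)$ lies in $\cUi_\cz\cap\cl$ and is congruent to the right side of \eqref{eq:LR}. It is bar-invariant because $Z_\nu$ is central. The same uniqueness now gives \eqref{eq:LR}.

If $\Lambda(m)=0$, then \eqref{eq:LR} reads $Z_\nu\bb(\lambda,m)=\bb(\lambda-\nu,m+\ul\nu)$. Every $n\in\N^N$ is uniquely of the form $m+\ul\nu$ with $\Lambda(m)=0$, namely for $\nu=\Lambda(n)$. This proves the last assertion.
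\end{proof}

By \eqref{eq:LR}, the product $Z_\nu\bb(\lambda,m)$ always contains $\bb(\lambda-\nu,m+\ul\nu)$. So a basis element is primitive if and only if it is not the product of a basis element and some $Z_\nu$ with $\nu\ne0$. In particular, primitivity does not depend on the reduced word.

\subsection{Quantum groups}\label{subsec: QG}\label{subsec:QG}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The assertion on $\imath$quantum groups is part of Theorem \ref{thm:factor}. In the diagonal case, $P^+_\sigma$ consists of the pairs $\nu=(\lambda,-w_0\lambda)$ with $\lambda$ a dominant weight of $\fg$, and we write $Z_\lambda$ for $Z_\nu$. The $\hat\sigma$-fixed points of $\cb(\nu)=\cb(\lambda)\times\cb(-w_0\lambda)$ are identified with $\cb(\lambda)$. Thus \eqref{eq:LR} gives
\[
Z_\lambda Z_\mu=\sum_{p}Z_{\mu+\wt p},
\]
summed over all $p\in\cb(\lambda)$ with $\varepsilon_i(p)\le\langle h_i,\mu\rangle$ for every $i\in I$. By the tensor product rule for crystals \cite{Ka91}, this is the decomposition of $\chi_\lambda\chi_\mu$.

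The $\K_\kappa$ with $\tau\kappa=\kappa$ are the elements $K_\mu K'_\mu$. They permute the basis of $\cU$ freely, shifting the bidegree by $(2\mu,2\mu)$, and they preserve primitivity. Let $\Bpr$ be the image in $\U$ of the primitive elements. Then (1) follows from Theorem \ref{thm:factor}. Each homogeneous component of $\cU$ maps isomorphically onto a component of $\U$ for the quotient grading. So central elements of $\U$ lift to central elements of $\cU$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:B}, the algebra $\cz\BB$ is free over $\cz\otimes R(\fg)$ with basis $\Bpr$.

The rescaled braid operators preserve $\BB$, by \cite[Theorem A]{LP} in type ADE and by \cite[Theorem D]{CLPRW2} in general. On $\U$ they are Lusztig's symmetries up to rescaling nonzero weight spaces \cite[Remark 1.14]{BG17}, so they fix the center pointwise. By the characterization of primitivity above, they permute $\Bpr$.

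For $b,b',b''\in\Bpr$, the coefficient of $\chi_\lambda$ in the corresponding structure constant is the coefficient of the basis element $Z_\lambda b''$ in $bb'$. Littlewood--Richardson coefficients are nonnegative, so $\Bpr$ is positive in the stated sense if and only if $\BB$ is positive. Now apply Theorem \ref{thm:A}. The assertion on central reductions follows by base change along a character of $R(\fg)$.
\end{proof}

\begin{example}
For $\fg=\mathfrak{sl}_2$, the primitive elements are $K_\mu\diamond E^a$ and $K_\mu\diamond F^a$. The trace formula gives $C_\omega=EF-v^{-1}K-vK^{-1}$ in $\U$, which equals $Z_\omega$, and the $Z_{n\omega}$ are its Chebyshev polynomials of the second kind. This recovers \cite[(1.1)]{BG17}.

For $\fg=\mathfrak{sl}_3$, let $m$ and $m'$ be the Lusztig data of $b_+$ and $b_-$ for the words $(1,2,1)$ and $(2,1,2)$. The central factor of $b_-\bullet b_+$ is $Z_\lambda$ with
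\[
\lambda=\min(m_1,m_3,m_1',m_3')\,\omega_1+\min(m_2,m_2')\,\omega_2 .
\]
\end{example}

\begin{remark}
In type ADE one may replace the $\chi_\lambda$ in Theorem \ref{thm:B} by Weyl group orbit sums. By Theorem \ref{thm:C}, the result is a second braid group invariant basis of $\U$ which contains $\tB^\pm$ and has positive structure constants. So these properties do not characterize $\BB$. Shen's cluster basis \cite{Sh} is built from orbit sums, and it would be natural to compare it with this second basis.
\end{remark}

\end{document}
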